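\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Tam}{\mathrm{Tam}}
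\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theoremFMT}{First Main Theorem}
\newtheorem*{theoremSMT}{Second Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

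\begin{document}

\title{Symmetric squares, $p$-extensions, and the Bloch--Kato conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ and let $F/\Q$ be a Galois extension whose group is an arbitrary finite $p$-group. Under mild conditions on $E$ and $p$, we prove the $p$-part of the Bloch--Kato conjecture for $L(\Sym^2E/F,1)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{intro}
Let $E$ be an elliptic curve over $\Q$ with N\'eron differential $\omega$, put $\Omega=\int_{E(\C)}|\omega\wedge\overline{\omega}|$, and let $p$ be a prime. We call a number field $F$ a \emph{$p$-field} if it is contained in a finite Galois extension of $\Q$ of $p$-power degree. This paper determines the power of $p$ in the critical value $L(\Sym^2E/F,1)$ for such fields. The answer is the one predicted by Bloch and Kato \cite{BK}.

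We assume throughout that
\begin{itemize}
\item[(H)] $p\geq5$, $E$ has good reduction at $p$, and $\rhobar:G_\Q\to\GL(E[p])$ is surjective,
\end{itemize}
and that \emph{at least one} of the following holds:
\begin{itemize}
\item[(O)] $a_p(E)\not\equiv0,\pm1\pmod p$;
\item[(U)] $p$ is unramified in $F$.
\end{itemize}
Let $A$ be the module of trace zero endomorphisms of the Tate module $T_pE$. For $v\nmid p$ let $c_v=\#H^1(I_v,A)_{\mathrm{tors}}^{\Frob_v}$ be its Tamagawa factor. We prove (see Theorem \ref{thm:main}):

\begin{theoremFMT}
Let $F$ be a $p$-field of degree $d$ and discriminant $D_F$. Then the $p$-part of the Bloch--Kato conjecture holds for $L(\Sym^2E/F,1)$; that is,
\begin{equation}\label{eq:BK}
\frac{\sqrt{D_F}\;L(\Sym^2E/F,1)}{(\Omega/2\pi)^d}\ \sim\ \#H^1_f(F,A\otimes\Q_p/\Z_p)\prod_{v\nmid p}c_v .
\end{equation}
\end{theoremFMT}

Here $\sim$ means that the ratio of the two sides is a $p$-adic unit, whichever isomorphism $\C\simeq\Qpbar$ is used. For example, the curve $y^2+y=x^3-x$ satisfies (H) and (O) for $p=5$, so that \eqref{eq:BK} holds for it over every $5$-field, however wildly ramified. The theorem also gives the conjecture for twists by rational Artin representations of $p$-groups (Corollary \ref{cor:Artin}).

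\subsection{Periods under base change}
For $F=\Q$, \eqref{eq:BK} is a theorem of Diamond, Flach and Guo \cite{DFG}, which rests on the work of Wiles \cite{Wi2} and Taylor--Wiles. Over a totally real field the Taylor--Wiles method still computes the Selmer group, but the answer involves the periods of a Hilbert modular form \cite{Dim}. To reach the Bloch--Kato conjecture one must compare these with $\Omega^d$ up to a $p$-adic unit.

We make this comparison across a cyclic extension $F'/F$ of degree $p$. For a Hilbert modular form $g$ of weight two over $F$, let $Z(g)$ be the first Fourier coefficient of the component of $g$ along $E$ (taken after ordinary projection, in case (O)). As $g$ runs over forms with integral coefficients, the numbers $Z(g)$ have a common denominator, which is the order of an adjoint Selmer group $\Sel_\cU(F)$. Say that a form $g'$ over $F'$ \emph{lifts} $g$ if its Fourier coefficients are Galois-invariant, and those indexed by ideles of $F$ are congruent to the $p$th powers of the coefficients of $g$. With the Selmer groups chosen as in \S\ref{sec:relax}--\S\ref{sec:step}, we show (see Theorem \ref{thm:lift}):

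\begin{theoremSMT}
If $g'$ lifts $g$, then $\#\Sel_{\cU'}(F')\cdot Z(g')$ is a $p$-adic unit if and only if $\#\Sel_{\cU}(F)\cdot Z(g)$ is a $p$-adic unit.
\end{theoremSMT}

We apply this to a product $g$ of two Eisenstein series of weight one. Then $Z(g)$ is a product of two twisted central values of $E$, divided by a value of the symmetric square. We arrange that the central values are units with respect to $\Omega$, and the first theorem follows by climbing a tower of extensions of degree $p$.

\subsection{Discussion}
The proof of the second theorem is a count of fixed points. The functional $\#\Sel\cdot Z$ is given by a Hecke operator, namely the determinant of a matrix of relations for a deformation ring. Over $F'$ these relations can be chosen to be permuted freely by $\Gal(F'/F)$. Modulo $p$, only the Galois-fixed terms of the determinant and of the Fourier expansion survive, and they give the same functional over $F$. We need no multiplicity one theorem modulo $p$ over $F$ or $F'$, and non-vanishing of $L$-values modulo $p$ is needed as an input only over $\Q$.

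The closest earlier work is that of Tilouine and Urban \cite{TU}. They prove the integral period relation for real quadratic base change, and with it a conjecture of Hida \cite{Hi3} and the Bloch--Kato formula for even quadratic twists of the adjoint. They also conjecture a period relation for more general totally real base change. Lv and Xie \cite{LX} study quadratic extensions of a totally real field. Urban \cite{Ur}, following Hida \cite{Hi4}, studies the cotangent module of an abelian base change as a module over the group ring, and conjectures a formula for its Fitting ideal. Bouganis \cite{Bo} points out that the same comparison of periods is an obstacle in non-commutative Iwasawa theory. For curves without complex multiplication, we know of no earlier result of the form \eqref{eq:BK} over non-abelian $p$-fields.

Several tools are borrowed. The map on Hecke operators in Lemma \ref{lem:Brauer} is the Brauer homomorphism of Treumann and Venkatesh \cite[\S4]{TV}, who apply it to the cohomology of locally symmetric spaces. Congruences between Eisenstein series over $F'$ and over $F$, proved by counting Galois orbits, were used by Ritter and Weiss \cite{RW}, and also by Kato and Kakde. The passage from a Fitting ideal to a congruence ideal is due to Wiles \cite{Wi2} and Lenstra. The computation of \S\ref{sec:RS} is a form of Hida's $p$-adic Rankin method \cite{Hi1}, and Lemma \ref{lem:nonvan} adapts an argument of Ash and Stevens \cite{AS}.

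\subsection{Open questions}
\begin{itemize}
\item[(i)] Other primes: our method says nothing about the $\ell$-part of the conjecture over a $p$-field when $\ell\neq p$.
\item[(ii)] Equivariance: can \eqref{eq:BK} be refined to the equivariant Tamagawa number conjecture over $\Z_p[\Gal(F/\Q)]$?
\item[(iii)] The remaining good primes: we do not treat the case where $p$ ramifies in $F$ and $a_p(E)\equiv0,\pm1$.
\end{itemize}

\subsection{Plan of the paper}
\S\ref{sec:notation} fixes notation. In \S\ref{sec:Selmer} we rewrite the Bloch--Kato conjecture in terms of an imprimitive Selmer group and study that group in an extension of degree $p$. \S\ref{sec:HMF} defines the functional $Z$, and \S\ref{sec:lifts} proves the second main theorem. \S\ref{sec:RS} evaluates $Z$ on products of Eisenstein series, and \S\ref{sec:proof} proves the first main theorem.

\section{Notation}\label{sec:notation}

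\subsection{General conventions}
Fix an isomorphism $\C\simeq\Qpbar$. We write $x\sim y$ if $x/y$ is a unit of $\overline{\Z}_p$, and congruences between numbers are modulo the maximal ideal of $\overline{\Z}_p$. Hypothesis (H) is always in force. We work in one of the cases (O), (U), the same one for all fields under discussion.

For a number field $F$ we write $d$, $D_F$, $\Adele$, $\Adele_f$ for its degree, discriminant, adeles and finite adeles. For a finite place $v$ we write $\OO_v$, $\varpi_v$, $q_v$, $I_v$, $\Frob_v$ for the local integers, a uniformizer, the size of the residue field, the inertia group and an arithmetic Frobenius. Put $\OO_p=\prod_{v\mid p}\OO_v$ and $F_p=F\otimes\Q_p$. A Hecke character $\nu$ has conductor $\ff(\nu)$, and $\nu(v)$ means $\nu(\varpi_v)$ if $\nu$ is unramified at $v$ and $0$ otherwise.

\subsection{$p$-fields}\label{sec:pfields}
Let $F$ be a $p$-field. Subgroups of a $p$-group are subnormal, so $F$ is reached from $\Q$ by a tower of cyclic extensions of degree $p$. Hence $F$ is totally real, and its ramification indices and residue degrees are powers of $p$. Also $\rhobar(G_F)=\GL_2(\F_p)$, because this group has no quotient of order $p$.

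Let $\Sigma$ be a finite set of primes, not containing $p$, which contains every other prime that is bad for $E$ or ramified in the fields under discussion. Put $S=\Sigma\cup\{p\}$. Put $S_0=S$ in case (O) and $S_0=\Sigma$ in case (U). The same letters denote the sets of places of $F$ above these primes, and $G_{F,S}$ is the Galois group of the maximal extension unramified outside $S$ and infinity.

\subsection{Galois modules}\label{sec:modules}
Put $V=A\otimes\Q_p$ and $W=V/A$. By \S\ref{sec:pfields}, $H^0(F,W)=H^0(F,W(1))=0$. Let $\varepsilon$ be the cyclotomic character.

In case (O), let $\alpha$ be the unit root of $X^2-a_p(E)X+p$. For $v\mid p$ of residue degree $f$ put $\alpha_v=\alpha^f$ and $\beta_v=q_v/\alpha_v$; these are complex conjugates of one another. The $G_{F_v}$-module $T_pE$ has a quotient of rank one on which the action is through the unramified character $\mu_0:\Frob_v\mapsto\alpha_v$. This gives a filtration $A^+\subset A^0\subset A$ with graded pieces
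\[
A^+=\Z_p(\varepsilon\mu_0^{-2}),\qquad A^0/A^+=\Z_p,\qquad A/A^0=\Z_p(\varepsilon^{-1}\mu_0^2),
\]
and likewise for $V$ and $W$. Since $[F_v:\Q_p]$ is a power of $p$, the reduction of $\varepsilon$ is ramified on $G_{F_v}$ and the reduction of $\mu_0^2$ is non-trivial. With local duality this gives
\begin{equation}\label{eq:localvan}
H^0(F_v,W/W^0)=0,\qquad H^2(F_v,Y)=0\ \text{ for }Y=A^+,\ W^+,\ W^0,\ W/W^0 .
\end{equation}

\subsection{$L$-functions}
The curve $E$ is modular, so by solvable base change \cite{La} it gives a cuspidal representation $\Pi$ of $\PGL_2(\Adele)$. Put $L(\Ad/F,s)=L(\Sym^2E/F,s+1)$; this is the $L$-function of $V$, and the adjoint $L$-function of $\Pi$. A superscript on an $L$-function indicates omitted Euler factors. Set
\[
\cA_F=\frac{D_F^2\,L^\Sigma(\Ad/F,1)}{(\pi\Omega)^d}.
\]
If $\Omega^+$ and $\Omega^-$ are the real and imaginary periods of $\omega$, then $\Omega\sim\Omega^+\Omega^-$.

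\section{Selmer groups}\label{sec:Selmer}

\subsection{Global duality}\label{sec:duality}
By (H), $E$ has no complex multiplication. For such a curve over any totally real field, Newton and Thorne \cite{NT} prove that $H^1_f(F,V)=0$. The tangent space of $V$ over $F$ has dimension $d$, and so does $\bigoplus_{v\mid\infty}H^0(F_v,V)$. The Euler characteristic formula \cite[II.2.2]{FPR} then gives $H^1_f(F,V(1))=0$. As $H^0(F,W(1))=0$, it follows that $H^1_f(F,A(1))=0$.

We also have $H^0(F_v,V(1))=0$ for every finite $v$. At places of potentially good reduction this holds for reasons of weight, and at the others $V(1)^{I_v}=\Q_p(2)$. So $H^2(F_v,W)=0$. The Poitou--Tate sequence now shows that
\begin{equation}\label{eq:PT}
H^1(G_{F,S},W)\to\bigoplus_{v\in S}\frac{H^1(F_v,W)}{H^1_f(F_v,W)}\ \text{ is onto,}\qquad H^2(G_{F,S},W)=0 .
\end{equation}

Let $\Sel(F)\subset H^1(G_{F,S},W)$ consist of the classes that lie in $H^1_f(F_v,W)$ for all $v\mid p$, and let $s_F$ be its order. For $v\in\Sigma$ the summand in \eqref{eq:PT} is dual to $H^1_f(F_v,A(1))=H^0(F_v,W(1))$. The module $W(1)^{I_v}$ is an extension of $H^1(I_v,A(1))_{\mathrm{tors}}$, which is dual to $H^1(I_v,A)_{\mathrm{tors}}$, by the divisible module $V(1)^{I_v}/A(1)^{I_v}$. Taking Frobenius invariants, we find that the summand has order $\sim c_vL_v(\Ad/F,1)^{-1}$. Thus
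\begin{equation}\label{eq:sF}
s_F\sim\#H^1_f(F,W)\prod_{v\in\Sigma}c_v\,L_v(\Ad/F,1)^{-1}.
\end{equation}

\subsection{The local condition at $p$}\label{sec:localp}
Let $v\mid p$. Suppose first that $F_v/\Q_p$ is unramified. Let $\cD$ be the Fontaine--Laffaille module over $\Z_p$ of $A$ or of $A(1)$. As $p\geq5$, the groups $H^0$ and $H^1_f$ of that lattice over $F_v$ are the kernel and cokernel of
\begin{equation}\label{eq:FL}
1-\varphi:\Fil^0\cD\otimes\OO_v\longrightarrow\cD\otimes\OO_v ;
\end{equation}
see \cite[Lemma 4.5]{BK}. For $A$, the module $\cD$ is $\ad^0$ of the de Rham cohomology of the N\'eron model, and $\cD/\Fil^0\cD=\Z_p\,\omega^{-2}$.

Now suppose that we are in case (O), with $F_v$ possibly ramified. Counting dimensions gives $H^1_f(F_v,V^+)=H^1(F_v,V^+)$ and $H^1_f(F_v,V/V^0)=0$. The functors $H^0$ and $H^1_f$ take short exact sequences of crystalline representations to long exact sequences. Hence $H^1_f(F_v,V)=H^1_f(F_v,V^0)$, and this is the full preimage in $H^1(F_v,V^0)$ of the unramified classes in $H^1(F_v,\Q_p)$. By \eqref{eq:localvan} we obtain the integral statements
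\begin{gather}
H^0(F_v,A)=H^0(F_v,A^0),\qquad H^1_f(F_v,A)=H^1_f(F_v,A^0),\qquad H^1_f(F_v,A/A^0)=0,\label{eq:int1}\\
0\to H^0(F_v,A^0)\to\Z_p\to H^1_f(F_v,A^+)\to H^1_f(F_v,A^0)\to H^1_f(F_v,\Z_p)\to0.\label{eq:int2}
\end{gather}
In the same way $H^1(F_v,W^0)$ injects into $H^1(F_v,W)$, and $H^1_f(F_v,W)$ is the preimage of the unramified classes under the surjection
\begin{equation}\label{eq:tochar}
H^1(F_v,W^0)\longrightarrow H^1(F_v,\Q_p/\Z_p)=\Hom(F_v^\times,\Q_p/\Z_p).
\end{equation}
(Here we use that $H^1(F_v,V^+)\to H^1(F_v,W^+)$ is onto, because $H^2(F_v,A^+)=0$.)

\begin{prop}\label{prop:reform}
The $p$-part of the Bloch--Kato conjecture for $L(\Ad/F,0)$ is the formula \eqref{eq:BK}, and it is equivalent to $s_F\sim\cA_F$.
\end{prop}

\begin{proof}
We use the formulation of \cite[III.4.5]{FPR}. In view of \S\ref{sec:duality}, and since the Tate--Shafarevich groups of $A$ and $A(1)$ have the same order \cite{Fl}, it reads
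\[
L(\Ad/F,0)/c^+\sim\#H^1_f(F,W)\prod_v\Tam_v(A).
\]
Here $\Tam_v(A)=c_v$ for $v\nmid p$. The period $c^+$ and the factors at $p$ depend on a lattice in the tangent space $F\otimes\Lie(E)^{\otimes2}$, and we take $\OO_F\,\omega^{-2}$. Let $\gamma^\pm$ be the cycles with periods $\Omega^\pm$. The invariants of complex conjugation in $\ad^0H_1=(\Sym^2H_1)(-1)$ are spanned, away from $2$, by $\gamma^+\gamma^-/2\pi i$. Hence $c^+\sim D_F^{-1/2}(\Omega/2\pi)^d$. For the first assertion it remains to show that $\Tam_v(A)=1$ for $v\mid p$. If $F_v$ is unramified, this is immediate from \eqref{eq:FL}.

In case (O), \eqref{eq:int1} and \eqref{eq:int2} show that $\Tam_v(A)$ is the product of the Tamagawa factors of the three graded pieces. That of $\Z_p$ is $1$. For a lattice $T$ without invariants the factor is
\[
\vol\bigl(H^1_f(F_v,T)\bigr)\cdot|\det(1-\varphi\mid D_{\mathrm{cris}})|_p,
\]
where the measure is carried over from the tangent space by the exponential. For $A/A^0$ both terms are $1$. The lattice $A^+$ is the Tate module of a one-dimensional formal group $\cF$ of height one over $\Z_p$. By \cite[Example 3.10.1]{BK}, $H^1_f(F_v,A^+)=\cF(\varpi_v\OO_v)$, compatibly with exponentials. This group has volume $q_v^{-1}$ for the lattice $\OO_v\otimes\Lie(\cF)$, while the second term is $q_v$. So $\Tam_v(A)=1$ for the lattice $\OO_v\otimes\Lie(\cF)$. When $F_v=\Q_p$ both of our computations apply, and comparing them gives $\Lie(\cF)=\Z_p\,\omega^{-2}$. This proves the first assertion.

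The functional equation \cite{GJ} has gamma factor $\Gamma_\R(s+1)^d\Gamma_\C(s+1)^d$, and its conductor is $D_F^3$ times an integer prime to $p$. So $L(\Ad/F,0)\sim D_F^{3/2}\pi^{-2d}L(\Ad/F,1)$. The second assertion now follows from \eqref{eq:sF}.
\end{proof}

\subsection{Relaxing the condition at $p$}\label{sec:relax}
The groups $\Sel(F)$ need not satisfy Galois descent when $p$ ramifies, so we enlarge them. In case (O), let $\cU=\prod_{v\mid p}\cU_v$, where $\cU_v\subset\OO_v^\times$ is an open subgroup of $p$-power index. Let $\mathcal{L}_v\subset H^1(F_v,W^0)$ consist of the classes whose image under \eqref{eq:tochar} is trivial on $\cU_v$. In case (U) we allow only $\cU=\OO_p^\times$, and we put $\mathcal{L}_v=H^1_f(F_v,W)$. In both cases define $\Sel_\cU(F)$ by
\begin{equation}\label{eq:SelU}
0\to\Sel_\cU(F)\to H^1(G_{F,S},W)\to Q_\cU(F)\to0,\qquad Q_\cU(F)=\bigoplus_{v\mid p}H^1(F_v,W)/\mathcal{L}_v .
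\end{equation}
Exactness on the right follows from \eqref{eq:PT}, which together with \S\ref{sec:localp} also gives
\begin{equation}\label{eq:index}
\#\Sel_\cU(F)=[\OO_p^\times:\cU]\,s_F .
\end{equation}

\subsection{An extension of degree $p$}\label{sec:step}
Let $F'/F$ be a cyclic extension of $p$-fields of degree $p$, and let $\sigma$ generate its group. A prime marks objects attached to $F'$. We choose $\cU'$ as in \S\ref{sec:relax}, stable under $\sigma$ and cohomologically trivial, and we put
\[
\cU=(\cU')^\sigma=\Nm_{F'/F}\,\cU' .
\]
Such a choice exists. Above a place that is unramified in $F'$, take all the units. Above a ramified place, take the product of the roots of unity of order prime to $p$ with the exponential of a small $\Z_p[\sigma]$-free lattice, which exists by the normal basis theorem.

\begin{prop}\label{prop:descent}
The $\langle\sigma\rangle$-module $\Sel_{\cU'}(F')$ is cohomologically trivial, and restriction identifies $\Sel_\cU(F)$ with its invariants.
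\end{prop}

\begin{proof}
By \eqref{eq:SelU} it is enough to prove the same two properties for $H^1(G_{F',S},W)$ and for $Q_{\cU'}(F')$.

Let $G$ be a profinite group of $p$-cohomological dimension at most $2$, let $G'$ be a normal subgroup with quotient $\langle\sigma\rangle$, and let $Y$ be a discrete $p$-primary $G$-module with $H^0(G',Y)=H^2(G',Y)=0$. The Hochschild--Serre spectral sequence gives $H^i(\sigma,H^1(G',Y))=H^{i+1}(G,Y)$ for $i\geq0$. So $H^1(G',Y)$ is cohomologically trivial, with invariants $H^1(G,Y)$. By \eqref{eq:PT} this applies to $H^1(G_{F',S},W)$.

In case (O), \eqref{eq:localvan} and \eqref{eq:tochar} give an exact sequence
\[
0\to\Hom(\cU',\Q_p/\Z_p)\to Q_{\cU'}(F')\to\bigoplus_{w\mid p}H^1(F'_w,W/W^0)\to0 .
\]
The last term has both properties, by the previous paragraph at non-split places, and because it is induced at split places. The first term is cohomologically trivial because $\cU'$ is. Its invariants are $\Hom(\cU,\Q_p/\Z_p)$, because restriction corresponds to composition with the norm, and the norm identifies the coinvariants of $\cU'$ with $\cU$.

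In case (U), $Q_{\cU'}(F')$ is dual to $\bigoplus_{w\mid p}H^1_f(F'_w,A(1))$. By \eqref{eq:FL} this is the cokernel of an injective map $\Fil^0\cD\otimes\OO'_p\to\cD\otimes\OO'_p$. Both properties follow, since $\OO'_p$ is free over $\Z_p[\sigma]$ and the trace identifies its coinvariants with $\OO_p$.
\end{proof}

\section{Hilbert modular forms}\label{sec:HMF}

\subsection{Fourier coefficients}\label{sec:Fourier}
By a \emph{form of weight $k$} we mean a holomorphic automorphic form on $\GL_2(\Adele)$ of parallel weight $k\geq1$, of any level, with a central character of finite order. Let $\mathbf{e}$ be the standard additive character of $\Adele/F$. Let $\delta\in\Adele_f^\times$ generate the different, with $\delta_v=1$ for $v\notin S_0$, and put $a(y)=\smat y001$. The Whittaker function of $g$ vanishes at $a(y)$ unless $y_\infty$ is totally positive, and then
\[
\cW_g(a(y))=|y|^{k/2}\,c(y_f\delta,g)\,e^{-2\pi\tr(y_\infty)} .
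\]
This defines the coefficients $c(y,g)$, $y\in\Adele_f^\times$, and they determine $g$. When $c(y,g)$ depends only on the ideal $\fa$ generated by $y$, we write $c(\fa,g)$. If $c(y,g)=\prod_vc_v(y_v)$ and $c_v$ depends only on the valuation, we call $\sum_jc_v(\varpi_v^j)X^j$ the \emph{series} of $g$ at $v$.

We say that $g$ has \emph{no constant term} if its constant term vanishes at every $a(y)$. For two such forms,
\begin{equation}\label{eq:product}
c(y,gh)=\sum_{\xi}c(\xi y,g)\,c((1-\xi)y,h),
\end{equation}
a finite sum over the $\xi\in F$ for which $\xi$ and $1-\xi$ are totally positive.

\subsection{Hecke operators and the functional $Z$}\label{sec:Z}
Let $\fn$ be an ideal whose prime factors are the places in $S_0$. In case (O) we require $1+\fn\OO_p\subset\cU$, and we let $K(\fn,\cU)$ be the group of $\smat{k_1}{k_2}{k_3}{k_4}\in K_0(\fn)$ with $(k_1/k_4)_p\in\cU$. In case (U) put $K(\fn,\cU)=K_0(\fn)$. Let $O$ be the ring of integers of a finite extension of $\Q_p$. Let $\cM_F$ be the $O$-module of forms of weight two, level $K(\fn,\cU)$ and trivial central character, all of whose coefficients $c(y,g)$ lie in $O$. It is finitely generated, because finitely many coefficients determine such a form. We enlarge $O$ and deepen $\fn$ whenever this is needed to accommodate a given form.

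The module $\cM_F$ is stable under the Hecke operators $T_v$, $v\notin S$, and in case (O) under the operators $U_z$, $z\in\OO_p\cap F_p^\times$. These commute, and
\[
c(y,T_vg)=c(y\varpi_v,g)+q_v\,c(y\varpi_v^{-1},g),\qquad c(y,U_zg)=c(yz,g).
\]
In case (O) let $e$ be the projection onto the generalized eigenspaces of $U_p$ with unit eigenvalue; on $\cM_F$ it equals $\lim U_p^{n!}$. In case (U) let $e=1$. Writing $g_\Pi$ for the component of $g$ in $\Pi$, define
\[
Z(g)=c(1,e\,g_\Pi).
\]
This does not depend on the level.

In case (O), every function in the Kirillov model of $\Pi_v$, $v\mid p$, agrees near $0$ with a combination of $\alpha_v^{\ord(y)}$ and $\beta_v^{\ord(y)}$ (in the normalization of \S\ref{sec:Fourier}). So $e\,g_\Pi$ has series $(1-\alpha_vX)^{-1}$ at each $v\mid p$, and
\begin{equation}\label{eq:Zinv}
Z(U_zg)=Z(g)\qquad(z\in\OO_p^\times).
\end{equation}

\subsection{Deformation rings}\label{sec:def}
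Let $R$ be the universal ring over $\Z_p$ for deformations of $\rhobar|_{G_{F,S}}$ that have determinant $\varepsilon$ and satisfy the following condition at each $v\mid p$. In case (U) the deformation is flat. In case (O) it has a free quotient of rank one, whose character lifts the reduction of $\mu_0$ and is trivial on $\cU_v$ under local class field theory. Let $\lambda:R\to\Z_p$ be the point given by $T_pE$, and let $I=\ker\lambda$. We use the following standard facts.
\begin{itemize}
\item[(a)] $R$ is topologically generated by the traces of $\Frob_v$, for $v$ in any set of density one. The same holds without the condition at $p$ \cite{Ma2}.
\item[(b)] $I/I^2$ is the Pontryagin dual of $\Sel_\cU(F)$. This is the usual description of first order deformations, combined in case (U) with Fontaine--Laffaille theory \cite[Ch.~1, \S1]{Wi2}.
\item[(c)] Each system of eigenvalues of the $T_v$ on $e\cM_F\otimes\Qpbar$ has an associated semisimple representation of $G_{F,S}$, with determinant $\varepsilon$, in which the trace of $\Frob_v$ is the eigenvalue of $T_v$ \cite{Ca2}.
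\item[(d)] In case (U), the representation of a cuspidal system is flat at $v\mid p$. Indeed $d$ is odd, so it occurs in the Jacobian of a Shimura curve with good reduction at $v$ \cite{Ca1,Ca2}.
\item[(e)] In case (O), suppose that a cuspidal eigenform satisfies $U_zg=\mu(z)g$ for a unit-valued character $\mu$ of $F_p^\times$. Then its representation has, at each $v\mid p$, a one-dimensional quotient corresponding to $\mu|_{F_v^\times}$ \cite{Wi1,Hi2}.
\end{itemize}
Every system in (c) contains, in case (O), a common eigenvector of the $U_z$, and its character $\mu$ is unit-valued and trivial on $\cU$. So the reduction of $\mu$ is unramified. If the residual representation is $\rhobar$, this reduction must be that of $\mu_0$.

Let $e_{\rhobar}$ be the idempotent of the Hecke algebra of $e\cM_F$ which cuts out the systems with residual representation $\rhobar$. These systems are cuspidal, and we have just seen that they give points of $R$. The $T_v$ are semisimple, so by (a) the ring $R$ acts on $e_{\rhobar}\,e\cM_F$, with the trace of $\Frob_v$ acting as $T_v$.

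\begin{prop}\label{prop:integral}
If $t\in R$ annihilates $I$, then $c(1,t\,e_{\rhobar}\,e\,g)=\lambda(t)Z(g)$ for $g\in\cM_F$. In particular $\#\Sel_\cU(F)\cdot Z$ maps $\cM_F$ to $O$.
\end{prop}

\begin{proof}
Any $\Qpbar$-point of $R$ other than $\lambda$ is non-zero on $I$, and so kills $t$. By strong multiplicity one, $t$ therefore acts as $\lambda(t)$ times the projection to $\Pi$. For the last assertion, the Fitting ideal of the $R$-module $I$ annihilates $I$, and its image under $\lambda$ is generated by $\#I/I^2$.
\end{proof}

\section{Lifts and the Brauer homomorphism}\label{sec:lifts}

In this section $F'/F$, $\sigma$, $\cU'$ and $\cU$ are as in \S\ref{sec:step}.

\begin{definition}\label{def:lift}
Let $g'$ and $g$ be forms over $F'$ and $F$ with integral coefficients. We say that $g'$ \emph{lifts} $g$ if $c(\sigma y,g')=c(y,g')$ for every finite idele $y$ of $F'$, and
\[
c(y,g')\equiv c(y,g)^p\quad\text{for every finite idele $y$ of $F$.}
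\]
\end{definition}

This relation is preserved by $\Z_p$-linear combinations, by $p$-adic limits and by $U_p$, and hence by $e$. It is also preserved by products of forms with no constant term. Indeed, if $y$ is an idele of $F$, the terms of \eqref{eq:product} for $g'h'$ are constant on the $\sigma$-orbits of $\xi\in F'$. The orbits of size $p$ contribute multiples of $p$, and the remaining terms have $\xi\in F$.

Let $\cH$ be the polynomial ring over $\Z_p$ on symbols $T_v$, for the places $v\notin S$ of $F$ that split in $F'$. Let $\cH'$ be the polynomial ring on symbols $T_w$, for the places $w$ above them. Then $\sigma$ acts on $\cH'$, and we define $b:\cH'\to\cH$ by $b(T_w)=T_v$ for $w\mid v$.

\begin{lemma}\label{lem:Brauer}
Suppose that $x'\in\cH'$ is $\sigma$-invariant, that $x\in\cH$, and that $b(x')\equiv x^p\pmod p$. If $g'\in\cM_{F'}$ lifts $g\in\cM_F$, then $x'g'$ lifts $xg$.
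\end{lemma}

\begin{proof}
For a monomial $m\in\cH'$ we have $c(\sigma y,\sigma(m)g')=c(y,mg')$. So the coefficients of $x'g'$ are $\sigma$-invariant. Now let $y$ be an idele of $F$.

If $x'$ is the sum over an orbit of $p$ monomials, then $c(y,x'g')\equiv0$, and $b(x')\equiv0$. If $x'=\prod_{w\mid v}T_w$, then
\[
c(y,x'g')=\sum_{J\subset\{w\mid v\}}q_v^{\#J}\,c\Bigl(y\prod_{w\notin J}\varpi_w\prod_{w\in J}\varpi_w^{-1},\,g'\Bigr).
\]
The terms are constant on $\sigma$-orbits of subsets $J$, and only the empty set and the full set are fixed. So the sum is congruent to $c(y\varpi_v,g)^p+q_v^p\,c(y\varpi_v^{-1},g)^p\equiv c(y,T_vg)^p$. Thus $x'g'$ lifts $T_vg$, and $b(x')=T_v^p$.

A monomial fixed by $\sigma$ is a product of elements of this second kind. So every invariant $x'$ is a $\Z_p$-linear combination of elements for which the lemma holds with some $x$. This suffices, since $b(x')$ determines $x$ modulo $p$.
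\end{proof}

\subsection{Equivariant generators}\label{sec:gens}
The places of $F'$ that are split over $F$ have density one. By \S\ref{sec:def}(a) we may choose such places $w_1,\dots,w_n\notin S$, above distinct places $v_1,\dots,v_n$ of $F$, so that the elements
\[
X_{ij}=T_{\sigma^jw_i}-a_{v_i}(E)\qquad(1\leq i\leq n,\ j\in\Z/p)
\]
give a surjection $P'=\Z_p[[X_{ij}]]\to R'$. Here $T_w$ is sent to the trace of $\Frob_w$. The surjection is equivariant for the natural action of $\sigma$ on $R'$, and the $X_{ij}$ generate $I'$.

Put $X_i=T_{v_i}-a_{v_i}(E)$ and $P=\Z_p[[X_i]]$, and extend $b$ to $P'\to P$. Since $\cU=\Nm\,\cU'$, restriction of deformations gives a map $R'\to R$, which is compatible with $b$. The induced map $I'/I'^2\to I/I^2$ is dual to restriction of Selmer classes, so it is onto by Proposition \ref{prop:descent}. Hence $P\to R$ is onto, and the $X_i$ generate $I$.

\begin{prop}\label{prop:det}
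There are a $\sigma$-invariant element $t'\in P'$ and an element $t\in P$ such that
\begin{itemize}
\item[(i)] $t'$ annihilates $I'$, and $t$ annihilates $I$;
\item[(ii)] $t'(0)\sim\#\Sel_{\cU'}(F')$, and $t(0)\sim\#\Sel_\cU(F)$;
\item[(iii)] $b(t')\equiv t^p\pmod p$.
\end{itemize}
\end{prop}

\begin{proof}
The linear forms in the $X_{ij}$ make up a module $\Z_p[\sigma]^n$ which maps onto $I'/I'^2$. By Proposition \ref{prop:descent} the target is finite and cohomologically trivial. So the kernel is a cohomologically trivial lattice of finite index, and is therefore free of rank $n$ over the local ring $\Z_p[\sigma]$. Choose $r_1,\dots,r_n\in\ker(P'\to R')$ whose linear parts are a basis for it, and write
\[
r_i=\sum_{k,l}m_{i,kl}\,X_{kl},\qquad\text{so that}\qquad\sigma^j(r_i)=\sum_{k,l}\sigma^j(m_{i,k(l-j)})\,X_{kl}.
\]
Let $t'$ be the determinant of the $np\times np$ matrix $\mathbf{m}=\bigl(\sigma^j(m_{i,k(l-j)})\bigr)$. Applying $\sigma$ to its entries permutes rows and columns in the same way, so $t'$ is invariant. Let $B_l$ be the $n\times n$ matrix $\bigl(b(m_{i,kl})\bigr)_{i,k}$, and put $B=\sum_lB_l$ and $t=\det B$. Then $b(r_i)=\sum_kB_{ik}X_k$.

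The elements $\sigma^j(r_i)$ vanish in $R'$ and the elements $b(r_i)$ vanish in $R$, so Cramer's rule gives (i). The matrix $\mathbf{m}(0)$ presents $I'/I'^2$ over $\Z_p$, and $B(0)$ presents its $\sigma$-coinvariants. With Proposition \ref{prop:descent} this gives (ii).

Finally, $b(\mathbf{m})=\sum_lB_l\otimes C^l$, where $C$ is the matrix of a cyclic permutation of order $p$. Over $\F_p$ the matrix $C$ is conjugate to an upper triangular unipotent matrix. So $b(\mathbf{m})$ is conjugate modulo $p$ to a block triangular matrix with $p$ diagonal blocks equal to $B$. This gives (iii).
\end{proof}

We can now prove the second main theorem.

\begin{theorem}\label{thm:lift}
If $g'\in\cM_{F'}$ lifts $g\in\cM_F$, then $t'(0)Z(g')\equiv\bigl(t(0)Z(g)\bigr)^p$. In particular $\#\Sel_{\cU'}(F')\cdot Z(g')$ is a unit if and only if $\#\Sel_\cU(F)\cdot Z(g)$ is a unit.
\end{theorem}

\begin{proof}
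We know that $eg'$ lifts $eg$. We first show that $e_{\rhobar}\,eg'$ lifts $e_{\rhobar}\,eg$.

Consider the finitely many systems of eigenvalues in $e\cM_{F'}$ or $e\cM_F$ whose residual representation is not $\rhobar$. Each defines a maximal ideal of $\cH'$, through $b$ in the second case. None of these is the maximal ideal $\mathfrak{m}$ defined by $E$. Over $F'$ this follows from the Chebotarev and Brauer--Nesbitt theorems. Over $F$ we also use that a representation which agrees with $\rhobar$ on $G_{F'}$ is a twist of $\rhobar$ by a character $\langle\sigma\rangle\to\overline{\F}_p^\times$, and such a character is trivial. Choose $x\in\cH'$ lying in all of these ideals but not in $\mathfrak{m}$, and put $x'=\prod_j\sigma^j(x)$. As $\mathfrak{m}$ is $\sigma$-stable, $x'\notin\mathfrak{m}$. So $(x')^{r!}$ tends to $e_{\rhobar}$ on $e\cM_{F'}$, and $b(x)^{r!}$ tends to $e_{\rhobar}$ on $e\cM_F$, as $r\to\infty$. Since $b(x')=b(x)^p$, Lemma \ref{lem:Brauer} gives the claim.

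Now let $t'_r$ be the sum of the terms of $t'$ of degree less than $pr$, and let $t_r$ be the sum of the terms of $t$ of degree less than $r$. These polynomials satisfy the hypotheses of Lemma \ref{lem:Brauer}, by Proposition \ref{prop:det}(iii). Letting $r\to\infty$, we find that $t'e_{\rhobar}\,eg'$ lifts $t\,e_{\rhobar}\,eg$. Compare the coefficients at $y=1$, using Proposition \ref{prop:integral}.
\end{proof}

\section{A Rankin--Selberg computation}\label{sec:RS}

Since $p$ may divide $D_F$, we need the exact power of the discriminant in the Rankin--Selberg formula, and so we give the computation. Additive measures are self-dual for $\mathbf{e}$. Multiplicative measures are $dt/|t|$ at real places and give $\OO_v^\times$ volume one at finite places.

\subsection{Eisenstein series}\label{sec:Eis}
For a Hecke character $\theta$ of finite order and a Schwartz function $\Phi=\prod\Phi_v$ on $\Adele^2$, let $\cE_\Phi(g,s)$ be the Eisenstein series \cite[\S19]{Ja} formed from the section
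\[
f_\Phi(g,s)=|\det g|^s\int_{\Adele^\times}\Phi((0,t)g)\,|t|^{2s}\theta^{-1}(t)\,d^\times t .
\]
Our characters will be unramified outside $S_0$, and we always take $\Phi_v=\one_{\OO_v\times\OO_v}$ at finite $v\notin S_0$.

Suppose that $\theta$ is totally odd, and take $\Phi_v(u,x)=(x-iu)e^{-\pi(u^2+x^2)}$ at real places. Let $\widehat\Phi$ be the Fourier transform in the second variable. The Whittaker function of $\cE_\Phi=\cE_\Phi(\cdot,\frac12)$ at $a(y)$ is $|y|^{1/2}\int\widehat\Phi(y/t,t)\theta(t)d^\times t$. At a real place this integral is $-2ie^{-2\pi y}$ for $y>0$, and $0$ for $y<0$. Thus $\cE_\Phi$ is a form of weight one with central character $\theta$, and
\begin{equation}\label{eq:Eiscoeff}
c(y\delta,\cE_\Phi)=(-2i)^d\prod_{v<\infty}\int_{F_v^\times}\widehat\Phi_v(y_v/t,t)\,\theta_v(t)\,d^\times t .
\end{equation}
Its constant term at $a(y)$ is a sum of two terms. One depends linearly on $\Phi(0,\cdot)$, and the other on $\widehat\Phi(\cdot,0)$.

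\subsection{Two forms of weight one}\label{sec:GH}
Let $\nu_1,\nu_2$ be Hecke characters of finite order, unramified outside $S_0$, and put $\theta=(\nu_1\nu_2)^{-1}$. We assume:
\begin{itemize}
\item[(i)] $\theta$ is totally odd and unramified at $p$, and its conductor is squarefree and non-trivial;
\item[(ii)] in case (O), $\nu_i(v)\not\equiv\alpha_v^{\pm1}$ for $i=1,2$ and all $v\mid p$;
\item[(iii)] $\Sigma$ contains a prime $\ell\equiv-1\pmod p$.
\end{itemize}
Let $M$ be a positive integer whose prime factors lie in $\Sigma$. We define forms $\sG_\cU=\sG_\cU(\nu_1,\nu_2)$ and $\sH_M$ of weight one, with central characters $\theta^{-1}$ and $\theta$, by the following local factors. Each entry is either a series or a function on $F_v^\times$.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
 & \sG_\cU & \sH_M\\ \hline
v\notin S_0 & \dfrac{1}{(1-\nu_1(v)X)(1-\nu_2(v)X)} & \dfrac{1}{(1-X)(1-\theta(v)X)}\\
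v\in\Sigma & \one_{\OO_v^\times} & \dfrac{X^{\ord_vM}\,(1-q_v\theta(v)X)}{(1-X)(1-\theta(v)X)}\\
v\mid p,\ \text{case (O)} & \one_{\cU_v} & \dfrac{1}{1-\theta(v)X}
\end{array}
\]

To construct $\sG_\cU$, apply \S\ref{sec:Eis} to the character $\nu_2/\nu_1$ and twist by $\nu_1\circ\det$. At $v\in S_0$ any locally constant function of compact support on $F_v^\times$ arises in \eqref{eq:Eiscoeff} from some $\widehat\Phi_v$ supported in $F_v^\times\times F_v^\times$. For such a choice there is no constant term.

To construct $\sH_M$, take
\begin{equation}\label{eq:Phi}
\Phi_v(u,x)=\begin{cases}\one_{M\varpi_v\OO_v}(u)\,\theta_v(x)\one_{\OO_v^\times}(x)&v\in\Sigma,\\ \one_{\OO_v^\times}(u)\,\one_{\OO_v}(x)&v\mid p,\ \text{case (O)}.\end{cases}
\end{equation}
Let $v\in\Sigma$. If $\theta_v$ is ramified, the transform of $\theta_v\one_{\OO_v^\times}$ is supported on $\ord(t\delta_v)=-1$, where it equals $|\delta_v|^{1/2}q_v^{-1}\theta_v^{-1}(t)$ times a Gauss sum over the residue field. If $\theta_v$ is unramified, the transform is $|\delta_v|^{1/2}(\one_{\OO_v}-q_v^{-1}\one_{\varpi_v^{-1}\OO_v})(t\delta_v)$. In either case the factor in \eqref{eq:Eiscoeff} is the tabulated one, multiplied by $|\delta_v|^{1/2}$ and by a $p$-adic unit independent of $M$. The same is clear at $v\mid p$. So
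\begin{equation}\label{eq:EH}
\cE_\Phi=u_0\,D_F^{-1/2}\,\sH_M
\end{equation}
for a unit $u_0$ independent of $M$. Now $\Phi(0,\cdot)$ does not depend on $M$, and $\widehat\Phi(\cdot,0)=0$ because $\theta$ is ramified somewhere. Hence
\[
\sH=\sH_M-\sH_{M\ell}
\]
has no constant term. By \eqref{eq:product}, $\sG_\cU\sH\in\cM_F$ for suitable $\fn$ and $O$.

\begin{lemma}\label{lem:Eislift}
Let $F'/F$, $\cU'$ and $\cU$ be as in \S\ref{sec:step}. Form $\sG'_{\cU'}$ and $\sH'$ over $F'$ from the characters $\nu_i\circ\Nm_{F'/F}$ and the same $M$ and $\ell$. Then $\sG'_{\cU'}\sH'$ lifts $\sG_\cU\sH$.
\end{lemma}

\begin{proof}
It is enough to treat $\sG_\cU$ and $\sH_M$ separately, one place $v$ of $F$ at a time. Invariance under $\sigma$ is clear. So is the congruence for the functions $\one_{\OO_v^\times}$ and $\one_{\cU_v}$, since $\cU=(\cU')^\sigma$. The factor of $\sH_M$ at $v\mid p$ in case (O) is $\theta_v(y)\one_{\OO_v}(y)$, and here we use $\theta_v(\Nm y)=\theta_v(y)^p$.

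The coefficients of the other factors are polynomials over $\Z$ in $q_v$, $\nu_i(v)$ and $\theta(v)$. If $v$ splits, the same factor occurs $p$ times. If $v$ is inert, each of these quantities is replaced by its $p$th power. If $v$ ramifies, then $v\in\Sigma$ and $q_v\equiv1\pmod p$, so the factor of $\sH_M$ is congruent to the characteristic function of the multiples of $M$, over both fields.
\end{proof}

\begin{prop}\label{prop:RS}
Put
\[
\Lambda_F(\nu_1,\nu_2)=D_F\cdot\Nm\ff(\nu_1)\cdot\frac{L^\Sigma(E/F,\nu_1,1)\,L^\Sigma(E/F,\nu_2,1)}{\Omega^d}.
\]
If $M$ is divisible by a large enough power of each prime in $\Sigma$, then
\[
[\OO_p^\times:\cU]\cdot Z(\sG_\cU\sH)=u\cdot\Lambda_F(\nu_1,\nu_2)/\cA_F\quad\text{for a $p$-adic unit $u$.}
\]
\end{prop}

\begin{proof}
Write $\sG$ for $\sG_{\OO_p^\times}$. Then $\sG\sH$ is the sum of the forms $U_z(\sG_\cU\sH)$ over $z\in\OO_p^\times/\cU$. By \eqref{eq:Zinv} we may assume $\cU=\OO_p^\times$. We will show that
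\begin{equation}\label{eq:goal}
Z(\sG\sH_M)=M^{-d}\,u_1\,\Lambda_F(\nu_1,\nu_2)/\cA_F
\end{equation}
for a unit $u_1$ independent of $M$. This suffices, because $d$ is odd and so $1-\ell^{-d}\equiv2$.

Fix a large integer $m$ in case (O), and put $m=0$ in case (U). Let $\fn=Mp^m\prod_{v\in\Sigma}v$. When $M$ and $m$ are large enough, $\sG$ transforms under $K_0(\fn)$ by $\theta^{-1}$ of the lower right entry. Let $h\in\Pi$ be the form of weight two whose series is that of the newform at $v\notin S_0$, is $1$ at $v\in\Sigma$, and is $(1-\beta_vX)^{-1}$ at $v\mid p$ in case (O). We may assume that $h$ has level $K_0(\fn)$. In case (O) let $\tau=\smat0{-1}{p^m}0\in\GL_2(F_p)$, acting by right translation; it normalizes $K_0(\fn)$. In case (U) let $\tau=1$, and omit every product over $v\mid p$ below. We compute $\langle\sG\sH_M,\tau h\rangle$ in two ways. Here $\langle g_1,g_2\rangle$ is the integral of $g_1\overline{g_2}$ over $\PGL_2(F)\backslash\PGL_2(\Adele)$, for the Iwasawa measure $dx\,|y|^{-1}d^\times y\,dk$.

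\medskip
\emph{Step 1: Unfolding.} Let $\Phi^\fn$ have components $\one_{\fn\OO_v}(u)\,\theta_v(x)\one_{\OO_v^\times}(x)$ at all $v\in S_0$. On the finite part of the maximal compact subgroup, its section is supported on $K_0(\fn)$; let $\kappa$ be the volume of $K_0(\fn)$. We use this in two situations: $k=1$ with our character $\theta$, and $k=2$ with $\theta$ replaced by $1$ and the Gaussian at real places. Let $g_1$ have weight $k$ and transform under $K_0(\fn)$ and the centre by $\theta^{-1}$. Let $g_2$ be a cusp form of weight two, level $K_0(\fn)$ and trivial central character. With $s'=s+k/2$, unfolding gives
\begin{multline}\label{eq:unfold}
\langle g_1\,\cE_{\Phi^\fn}(\cdot,s),g_2\rangle=\kappa\,\Gamma_\R(2s+2-k)^d\,L^{S_0}(2s,\theta^{-1})\\
\times D_F^{s'}\Bigl(\frac{\Gamma(s')}{(4\pi)^{s'}}\Bigr)^d\sum_\fa c(\fa,g_1)\overline{c(\fa,g_2)}\,\Nm\fa^{-s'} .
\end{multline}

\medskip
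\emph{Step 2: The Petersson product on $\Pi$.} For $k=2$ the residue of $\cE_{\Phi^\fn}$ at $s=1$ is
\[
\tfrac12\vol(F^\times\backslash\Adele^1)\int_{\Adele^2}\Phi^\fn=\tfrac12D_F^{-1/2}\,\Nm\fn^{-1}\,\mathrm{Res}_{s=1}\zeta_F^{S_0}(s).
\]
If $g_1,g_2\in\Pi$, the part of the Dirichlet series prime to $S_0$ is $\zeta_F^{S_0}(s)L^{S_0}(\Ad/F,s)/\zeta_F^{S_0}(2s)$. Taking residues in \eqref{eq:unfold} gives
\begin{equation}\label{eq:Petersson}
\langle g_1,g_2\rangle=\frac{2\kappa\,\Nm\fn\,D_F^{5/2}}{\pi^d(4\pi)^{2d}}\,L^{S_0}(\Ad/F,1)\sum_{\fa\mid\fn^\infty}c(\fa,g_1)\overline{c(\fa,g_2)}\,\Nm\fa^{-2}.
\end{equation}

\medskip
\emph{Step 3: Pairing with $\tau h$ computes $Z$.} Take $g_2=\tau h$. The sum in \eqref{eq:Petersson} is a tensor product of local functionals applied to $g_1$. At $v\in\Sigma$ the functional takes the constant coefficient of the series.

Let $v\mid p$ in case (O). Drop the subscript $v$ from $q,\alpha,\beta$, and put $n=\ord_v(p^m)$. The vectors of level $\varpi_v^n$ in $\Pi_v$ have series $Y_j=X^j/(1-\alpha X)(1-\beta X)$, $0\leq j\leq n$, as a basis. Another basis is
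\begin{equation}\label{eq:basis}
(1-\alpha X)^{-1},\quad(1-\beta X)^{-1},\quad1,\ X,\ \dots,\ X^{n-2}.
\end{equation}
The vector $Y_j$ is $q^{-j}$ times the translate of the spherical vector by $a(\varpi_v^{-j})$, so $\tau Y_j=q^{n-2j}Y_{n-j}$. As $h$ has series $Y_0-\alpha Y_1$, the complex conjugate of the series of $\tau h$ is
\[
J(X)=\frac{q^nX^{n-1}(X-\beta q^{-2})}{(1-\alpha X)(1-\beta X)} .
\]
The local functional sends $(1-\gamma X)^{-1}$ to $J(\gamma q^{-2})$. So it kills every vector in \eqref{eq:basis} except the first, which it sends to
\[
\frac{q^{-n}\alpha^{n-1}(\alpha-\beta)}{(1-\alpha^2q^{-2})(1-q^{-1})}=q^{-n}\alpha^{n-1}(\alpha-\beta)(1-\alpha^{-2})\,L_v(\Ad/F,1)\ \sim\ q^{-n}L_v(\Ad/F,1).
\]
The projector $e$ also retains only the first vector of \eqref{eq:basis}. Since $\prod_{v\mid p}q^{-n}=p^{-md}$, we obtain, for any $g$ of weight two, level $K_0(\fn)$ and trivial central character,
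\begin{equation}\label{eq:first}
\langle g,\tau h\rangle=u_2\,\kappa\,M^d\,D_F^{5/2}\,\pi^{-3d}\,L^\Sigma(\Ad/F,1)\,Z(g),
\end{equation}
with $u_2$ a unit independent of $M$.

\medskip
\emph{Step 4: The integral.} Since $(u,x)\tau=(p^mx,-u)$, the series attached to \eqref{eq:Phi} is $\cE_\Phi=p^{md/2}\,\tau\cE_{\Phi^\fn}$. Hence $\langle\sG\cE_\Phi,\tau h\rangle=p^{md/2}\langle(\tau^{-1}\sG)\,\cE_{\Phi^\fn},h\rangle$. Apply \eqref{eq:unfold} with $k=1$. The part of the Dirichlet series prime to $S_0$ is $L^{S_0}(E/F,\nu_1,s')L^{S_0}(E/F,\nu_2,s')/L^{S_0}(2s,\theta^{-1})$, and the factors at $\Sigma$ are $1$. At $s=\frac12$ we get
\begin{equation}\label{eq:second}
\langle\sG\cE_\Phi,\tau h\rangle=\frac{p^{md/2}\,\kappa\,D_F}{\pi^d(4\pi)^d}\,L^{S_0}(E/F,\nu_1,1)\,L^{S_0}(E/F,\nu_2,1)\prod_{v\mid p}K_v(\alpha_v/q_v),
\end{equation}
where $K_v(X)$ is the series of $\tau^{-1}\sG$ at $v$.

We have $\tau^{-1}=a(p^{-m})\smat01{-1}0$, and $\sG$ has Kirillov function $\one_{\OO_v^\times}$ at $v$. So the local functional equation \cite[Theorem 2.18]{JL} says that
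\[
K_v(X)=(q^{1/2}X)^n\,\gamma(z,\nu_{1,v})\,\gamma(z,\nu_{2,v})\qquad\text{for }X=\theta(v)q^{z-1},
\]
where the $\gamma$-factors are taken for an unramified additive character. At $X=\alpha/q$ the number $q^{-z}=\theta(v)/\alpha$ is a unit. If $\nu_1$ and $\nu_2$ are unramified at $v$, the product of the $\gamma$-factors is
\[
\prod_{i=1,2}\frac{1-\nu_i(v)^{-1}\alpha^{-1}}{1-\nu_i(v)\alpha q^{-1}}=\prod_{i=1,2}\Bigl(1-\frac{\nu_i(v)^{-1}}{\alpha}\Bigr)\Bigl(1-\frac{\nu_i(v)}{\alpha}\Bigr)L_v(E/F,\nu_i,1),
\]
and the brackets are units by \S\ref{sec:GH}(ii). Otherwise $\nu_1$ and $\nu_2$ have the same conductor exponent $c>0$, and their product is unramified. Then the local $L$-factors are $1$, and the product of the $\gamma$-factors is $\nu_{1,v}(-1)\theta(v)^{-c}q^{c(1-2z)}\sim q^c$. In all cases
\[
\prod_{v\mid p}K_v(\alpha_v/q_v)\sim p^{-md/2}\,\Nm\ff(\nu_1)\prod_{v\mid p}L_v(E/F,\nu_1,1)L_v(E/F,\nu_2,1).
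\]
With \eqref{eq:EH} and \eqref{eq:second}, this gives
\[
\langle\sG\sH_M,\tau h\rangle=u_3\,\kappa\,D_F^{3/2}\,\pi^{-2d}\,\Nm\ff(\nu_1)\,L^\Sigma(E/F,\nu_1,1)\,L^\Sigma(E/F,\nu_2,1),
\]
with $u_3$ a unit independent of $M$. Comparing with \eqref{eq:first} proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the first main theorem}\label{sec:proof}

Let $N$ be the conductor of $E$, and put $N_1=Np(p^2-1)$. By (H), the image under $\rhobar$ of the Galois group of $\Q^{\mathrm{ab}}$ is $\SL_2(\F_p)$. So the Chebotarev theorem gives:
\begin{itemize}
\item[($*$)] every invertible residue class, to any modulus, contains infinitely many primes $\ell$ with any prescribed value of $a_\ell(E)$ modulo $p$.
\end{itemize}

\begin{lemma}\label{lem:nonvan}
For each sign there are infinitely many primes $\ell\equiv-1\pmod{N_1}$, with $a_\ell(E)\not\equiv0\pmod p$, for which some Dirichlet character $\psi$ of conductor $\ell$ and of that sign has $L(E,\psi,1)\sim\Omega^\pm$.
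\end{lemma}

\begin{proof}
Let $f$ be the newform of $E$, and for $r\in\Q$ put
\[
\phi(r)=\frac{2\pi i}{\Omega^\pm}\Bigl(\int_0^rf(z)\,dz\pm\int_0^{-r}f(z)\,dz\Bigr).
\]
Then $\eta(\gamma)=\phi(\gamma0)$ is a homomorphism on $\Gamma_0(N)$ which kills parabolic elements. The Manin constant is prime to $p$ \cite[Corollary 4.1]{Ma1}, and $E$ has no isogeny of degree $p$. So $\eta$ takes values in $\Z_{(p)}$ and is non-zero modulo $p$. Let $\ell\equiv-1\pmod{N_1}$ be a prime, and let $\psi$ be a non-trivial character modulo $\ell$. Birch's formula says that $\sum_a\overline{\psi}(a)\phi(a/\ell)$ is a unit multiple of $L(E,\psi,1)/\Omega^\pm$ if $\psi$ has the given sign; otherwise the sum is zero.

Suppose that the lemma fails, and let $\ell$ be large, with $\ell\equiv-1\pmod{N_1}$ and $a_\ell(E)\not\equiv0$. Since $p\nmid\ell-1$, Fourier inversion shows that $\phi(a/\ell)$ modulo $p$ is independent of $a\in(\Z/\ell)^\times$. It is zero for $a=1$, because $1/\ell$ is the image of $0$ under $\smat10{\ell+1}1\smat1{-1}01$.

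Now let $\gamma=\smat**{*}{*}\in\Gamma(N_1)$ have second column $(x,y)$. If $x=0$, then $\gamma$ is unipotent. If $x\neq0$, multiplying on the left by $\smat10{N_1k}1$ replaces $y$ by $y+N_1kx$ and does not change $\eta(\gamma)$. By ($*$) we can make this entry equal to $-\ell$, with $\ell$ as above. So $\eta$ vanishes modulo $p$ on $\Gamma(N_1)$.

Thus $\eta$ modulo $p$ extends to the closure of $\Gamma_0(N)$ in $\prod_q\SL_2(\Z_q)$. No $\SL_2(\Z_q)$ has a quotient of order $p$, and $p\nmid N$. Hence $\eta(\gamma)$ modulo $p$ depends only on the lower right entry of $\gamma$ modulo $N$. On such a homomorphism $T_q$ acts by $1+q$ for every prime $q\equiv1\pmod N$. So $a_q(E)\equiv2\pmod p$ for all $q\equiv1\pmod{N_1}$, contrary to ($*$).
\end{proof}

\subsection{Choice of the auxiliary data}\label{sec:data}
Let $F$ be a $p$-field. Twisting $E$ by a quadratic character unramified at $p$ preserves our hypotheses, and changes neither side of \eqref{eq:BK} except by a unit. After such a twist we may assume that $E$ has additive reduction at every prime other than $p$ which is bad for $E$ or ramified in $F$.

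By Lemma \ref{lem:nonvan}, choose an even character $\psi_1$ and an odd character $\psi_2$, of distinct prime conductors $\ell_1,\ell_2$, with $L(E,\psi_1,1)\sim\Omega^+$ and $L(E,\psi_2,1)\sim\Omega^-$. Let $\Sigma$ consist of $\ell_1$, $\ell_2$ and the primes dividing $N$. We regard the $\psi_i$ as Hecke characters of any subfield of $F$, through the norm.

Since $\gcd(\ell_i-1,\,p(p^2-1))=2$, a value $\zeta$ of $\psi_i$ whose reduction lies in $\F_{p^2}^\times$ must be $\pm1$. This has two consequences.
\begin{itemize}
\item[(a)] In case (O), $\psi_i(p)\not\equiv\alpha^{\pm1}$. As residue degrees are powers of $p$, the conditions of \S\ref{sec:GH} hold for $(\psi_1\chi,\psi_2\chi^{-1})$ over any subfield of $F$, whenever $\chi$ has order dividing $p$ and is unramified outside $S_0$.
\item[(b)] For $j\neq i$, the reciprocal of the Euler factor of $L(E,\psi_i,s)$ at $\ell_j$ is congruent at $s=1$ to $1+a_{\ell_j}(E)\zeta-\zeta^2$, with $\zeta=\psi_i(\ell_j)$. If this were congruent to zero we would have $\zeta=\pm1$, and so $a_{\ell_j}(E)\equiv0$, which is excluded. The other Euler factors at $\Sigma$ are $1$. Hence $\Lambda_\Q(\psi_1,\psi_2)\sim1$.
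\end{itemize}

\begin{theorem}\label{thm:main}
With the choices of \S\ref{sec:data},
\begin{equation}\label{eq:ind}
\Lambda_F(\psi_1,\psi_2)\sim1\qquad\text{and}\qquad s_F\sim\cA_F .
\end{equation}
Consequently \eqref{eq:BK} holds for $F$.
\end{theorem}

\begin{proof}
The last sentence follows from Proposition \ref{prop:reform}. We prove \eqref{eq:ind} for each field in a tower as in \S\ref{sec:pfields}, keeping $\Sigma$, $\psi_1$ and $\psi_2$ fixed.

For $\Q$ the first assertion is \S\ref{sec:data}(b). For the second we use the main theorem of \cite{DFG}. It states that the $\lambda$-part of the Bloch--Kato conjecture holds for the adjoint motive of a newform of weight $k$ and level $N$, provided that $\lambda\nmid Nk!$ and that the residual representation is absolutely irreducible over $\Q(\sqrt{(-1)^{(p-1)/2}p})$, where $\lambda\mid p$. These conditions follow from (H). So $s_\Q\sim\cA_\Q$, by Proposition \ref{prop:reform}.

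Changing notation, let $F'/F$ be a step of the tower, and assume \eqref{eq:ind} for $F$. Choose $\cU'$ and $\cU$ as in \S\ref{sec:step}, and take $\ell=\ell_1$. Take $M$ large enough for each of the finitely many applications of Proposition \ref{prop:RS} below.

\medskip
(1) \emph{The central values remain units.} For a character $\chi$ of $\Gal(F'/F)$ put
\[
g_\chi=\sG_{\OO_p^\times}(\psi_1\chi,\psi_2\chi^{-1})\cdot\sH .
\]
The form $\sH$ does not depend on $\chi$, and the values of $\chi$ are congruent to $1$. So the coefficients of $g_\chi$ and $g_1$ are congruent. Proposition \ref{prop:integral}, applied with the full group $\OO_p^\times$, gives $s_FZ(g_\chi)\equiv s_FZ(g_1)$. By Proposition \ref{prop:RS} and \eqref{eq:ind}, $s_FZ(g_\chi)$ is a unit multiple of $\Lambda_F(\psi_1\chi,\psi_2\chi^{-1})$, and it is a unit for $\chi=1$. So it is a unit for every $\chi$. The conductor-discriminant formula $D_{F'}=D_F^p\prod_\chi\Nm\ff(\chi)$ now gives
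\[
\Lambda_{F'}(\psi_1,\psi_2)\sim\prod_\chi\Lambda_F(\psi_1\chi,\psi_2\chi^{-1})\sim1 .
\]

\medskip
(2) \emph{The Selmer group over $F'$.} Put $g=\sG_\cU(\psi_1,\psi_2)\,\sH$ and $g'=\sG'_{\cU'}(\psi_1,\psi_2)\,\sH'$. By \eqref{eq:index}, Proposition \ref{prop:RS} and step (1),
\[
\#\Sel_\cU(F)\cdot Z(g)\sim s_F/\cA_F\sim1,\qquad\#\Sel_{\cU'}(F')\cdot Z(g')\sim s_{F'}/\cA_{F'} .
\]
By Lemma \ref{lem:Eislift}, $g'$ lifts $g$. Theorem \ref{thm:lift} therefore gives $s_{F'}\sim\cA_{F'}$.
\end{proof}

\begin{corollary}\label{cor:Artin}
Let $r:G_\Q\to\GL_n(\Q)$ be an Artin representation whose image is a $p$-group. Assume {\rm(H)}, and assume either {\rm(O)} or that $r$ is unramified at $p$. Then the $p$-part of the Bloch--Kato conjecture holds for $L(\Sym^2E\otimes r,1)$.
\end{corollary}

\begin{proof}
Every rational representation of a finite $p$-group is a difference of two permutation representations \cite{Ri,Se}. The conjecture does not depend on the choice of lattices, and the ratio of its two sides is multiplicative in direct sums. For the twist by a transitive permutation representation it is Theorem \ref{thm:main}.
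\end{proof}

\subsection{The canonical period}
The proof also yields the comparison of periods mentioned in the introduction. Keep the choices of \S\ref{sec:data}, take $\cU=\OO_p^\times$, and take $\fn$ and $O$ such that $\cM_F$ contains $\sG_\cU(\psi_1,\psi_2)\sH$ for some large $M$. Let $\mathbf{T}$ be the image of $R$ in the endomorphisms of $e_{\rhobar}\,e\cM_F$, and let $\eta_F$ generate the congruence ideal $\lambda(\mathrm{Ann}_{\mathbf{T}}(\ker\lambda))$. The proof of Proposition \ref{prop:integral} shows that $\eta_F$ divides $s_F$ and that $\eta_FZ$ is integral on $\cM_F$. By Proposition \ref{prop:RS} and \eqref{eq:ind}, $Z$ takes a value $\sim s_F^{-1}$. Hence $\eta_F\sim s_F\sim\cA_F$, that is,
\[
\frac{D_F^2\,L^\Sigma(\Ad/F,1)}{\pi^d\,\eta_F}\sim\Omega^d .
\]
The left side is the canonical period of $\Pi$ at this level, in the sense of Hida.

\end{document}
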